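\documentclass[11pt]{article}
\usepackage[textwidth=500pt,textheight=650pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Self-avoiding walk on a high-dimensional torus:\\ the scaling limit in and beyond the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $n$-step weakly or strictly self-avoiding walk on a discrete torus of volume $V$ in dimension $d>4$. We prove that for $n=O(V^{1-2/d})$ its scaling limit is Brownian motion with the same diffusion constant as on $\Z^d$. This was known for the weakly self-avoiding walk with $n=o(V^{1/2})$, and it disproves the conjecture that the constant changes when $n$ is of order $V^{1/2}$. What changes at that length is the partition function, which acquires a factor $e^{-\alpha n^2/V}$ with an explicit $\alpha>0$. As consequences we obtain the conjectured universal profile of the susceptibility, and the plateau of the two-point function throughout the critical window.
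\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Above four dimensions, self-avoiding walk on $\Z^d$ is diffusive. This was proved with the lace expansion by Brydges and Spencer \cite{BS85} for weak repulsion, and by Hara and Slade \cite{HS92} for the strictly self-avoiding walk.

On a torus of side $r$ and volume $V=r^d$ a walk can also meet itself by winding around, and an $n$-step walk has about $n^2/V$ occasions to do so. For weak repulsion and $n\ll V^{1/2}$, Michta and Slade \cite{MS23} showed that the partition function is asymptotically that of $\Z^d$. Michta \cite{Mich23} deduced that in this range the scaling limit is Brownian motion with the diffusion constant of $\Z^d$. He expected the range to be sharp, and conjectured a different diffusion constant in the critical regime $n\asymp V^{1/2}$. He also asked for the scaling limit in the dense regime $n\gg V^{1/2}$.

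We show that the limit is unchanged in the critical regime, and in the dense regime up to and including $n\asymp V^{1-2/d}$. The result also covers the strictly self-avoiding walk in every dimension $d\ge5$. For the longest of these walks, the torus model is the $\Z^d$ model conditioned on an event whose probability is exponentially small in $r^{d-4}$, so the two measures cannot be compared directly as in \cite{Mich23}.

\subsection{Notation}

The relations $f\ll g$ and $f\asymp g$ mean that $f/g\to0$, and that $f/g$ is bounded away from $0$ and $\infty$. Limits are taken as $r\to\infty$ unless stated otherwise. Constants $c,C$ may depend on $d$ and $\beta$. Let $\T_r^d=(\Z/r\Z)^d$ and $\T^d=(\R/\Z)^d$. For $x,y\in\Z^d$ we write $x\equiv y$ if $x-y\in r\Z^d$, and we set $\br x=1+|x|$ and $\br x_\T=\min_{y\equiv x}\br y$. Walks are interpolated linearly, and integer parts are omitted when they play no role.

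\subsection{The model}

Let $\Wcal_n$ be the set of $n$-step nearest-neighbour walks on $\Z^d$ from the origin. For $r\ge3$, reduction modulo $r$ is a bijection from $\Wcal_n$ to the $n$-step torus walks, and we identify a torus walk with its lift. Let $\beta\in(0,1]$ and $q=1-\beta$. With $0^0=1$, define
\[
K(\omega)=q^{\#\{s<t:\ \omega(s)=\omega(t)\}},\qquad
K^\T(\omega)=q^{\#\{s<t:\ \omega(s)\equiv\omega(t)\}} .
\]
The partition functions $c_n,c_n^\T$ are the sums of these weights over $\Wcal_n$. The corresponding probability measures are $\P_n,\P_n^\T$. The two-point functions are
\[
G_z(x)=\sum_{n\ge0}\ \sum_{\omega\in\Wcal_n:\,\omega(n)=x}z^nK(\omega),\qquad
G_z^\T(x)=\sum_{n\ge0}\ \sum_{\omega\in\Wcal_n:\,\omega(n)\equiv x}z^nK^\T(\omega),
\]
and the torus susceptibility is $\chi^\T(z)=\sum_nc_n^\T z^n$.

\emph{Throughout, $d>4$, and either $\beta>0$ is sufficiently small or $\beta=1$.} We use the following four known facts about $\Z^d$. Here $\mu=1/z_c$ is the connective constant.

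\begin{itemize}
\item[(Z1)] $A_n:=z_c^nc_n$ converges to a finite limit $A$. By submultiplicativity, $A_n\ge1$.
\item[(Z2)] Under $\P_n$, the process $(n^{-1/2}\omega(ns))_{0\le s\le1}$ converges in law to an isotropic Brownian motion $B$ with $\E|B_1|^2=D\in(0,\infty)$.
\item[(Z3)] Let $K[i,j]$ be the weight of the subwalk between times $i$ and $j$. There are functions $J[i,j]$ of this subwalk, invariant under translations and lattice symmetries, such that for $0\le u\le n$,
\[
K[0,n]=K[0,u]K[u,n]+\sum_{0\le i<u<v\le n}K[0,i]J[i,v]K[v,n].
\]
Moreover $\Pi_l:=z_c^l\sum_{\omega\in\Wcal_l}|J[0,l]|$ satisfies $\sum_l l\,\Pi_l<\infty$.
\item[(Z4)] For $z<z_c$ close to $z_c$, for $x\in\Z^d$ and for $\xi\in[-\pi,\pi]^d$,
\[
G_z(x)\le C\br x^{2-d}e^{-c(1-z/z_c)^{1/2}|x|},\qquad |\hat G_z(\xi)|\le C|\xi|^{-2}.
\]
\end{itemize}
For (Z1)--(Z3) and the infrared bound, see \cite{HS92} and \cite[Lemma~5.2.5 and Chapter~6]{MS93} when $\beta=1$, and \cite{BS85,HHS98,Mich23} when $\beta$ is small. The first bound in (Z4) is due to Slade \cite[Theorem~1.1]{Slad} for small $\beta$, and to Liu \cite[Theorem~1.3]{Liu} for $\beta=1$. The letter $B$ always denotes the Brownian motion of (Z2).

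\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $n=O(V^{1-2/d})$, and let $k\le n$ satisfy $k\to\infty$ and $kn=O(V)$. Under $\P_n^\T$, the process $(k^{-1/2}\omega(ks))_{0\le s\le1}$ converges in law to $(B_s)_{0\le s\le1}$. In particular:
\begin{itemize}
\item[(i)] If $n=O(V^{1-2/d})$ and $n/r^2\to T\in(0,\infty]$, then $r^{-1}\omega(r^2s\wedge n)\bmod1$ converges in law to Brownian motion on $\T^d$ with diffusion constant $D$, run for time $T$.
\item[(ii)] If $n\to\infty$ and $n=O(V^{1/2})$, then the entire lifted walk, rescaled by $\sqrt n$, converges to $B$.
\end{itemize}
\end{theorem}

When $T=\infty$ the topology is that of uniform convergence on compact intervals. Items (i) and (ii) are the cases $k\asymp r^2$ and $k=n$. The main theorem of \cite{Mich23} is (i) for small $\beta$ and $n\ll V^{1/2}$.

Theorem~\ref{thm:main} is proved together with the asymptotics of $c_n^\T$. Let $\omega_1,\omega_2$ be independent two-sided infinite walks on $\Z^d$ which are at the origin at time $0$ (see Lemma~\ref{lem:memory}(c)). Put
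\begin{equation}\label{e:alpha}
\mathcal I=\#\{(s,u)\in\Z^2:\omega_1(s)=\omega_2(u)\},\qquad
\alpha=\frac12\,\E\Big[\frac{1-q^{\mathcal I}}{\mathcal I}\Big].
\end{equation}
We will see that $\E\mathcal I<\infty$, so that $\alpha>0$.

\begin{theorem}\label{thm:count}
If $n\to\infty$ and $n=O(V^{1-2/d})$, then
\[
c_n^\T=A\mu^n\exp\Big[-\alpha\frac{n^2}V+o\Big(1+\frac{n^2}V\Big)\Big].
\]
\end{theorem}

\begin{cor}\label{cor:window}
Fix $s\in\R$ and let $z=z_c(1+sV^{-1/2})$. Then
\[
V^{-1/2}\chi^\T(z)\to A\int_0^\infty e^{su-\alpha u^2}\,du,
\qquad
G_z^\T(x)\asymp\br x_\T^{2-d}+V^{-1/2}\quad\text{uniformly in }x .
\]
If the length $L$ has distribution $c_n^\T z^n/\chi^\T(z)$, then $V^{-1/2}L$ converges to the law on $(0,\infty)$ with density proportional to $e^{su-\alpha u^2}$.
\end{cor}

\subsection{Discussion}

After the substitution $\sqrt\alpha\,u=t^2/2$, the limit in Corollary~\ref{cor:window} is the universal profile conjectured by Michta, Park and Slade \cite{MPS}; see also \cite[Section~1.7.1]{MS23} and \cite{LPS}. Related results for $|\varphi|^4$ models were obtained by renormalisation group methods in \cite{MPS,Park}. The plateau for self-avoiding walk was proved for $z\le z_c-CV^{-1/2}$ in \cite{Slad,Liu}, and its extension to the whole window is posed as a problem in \cite{Mich23}.

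The proof has two parts. First, we show that the last $O(V/n)$ steps see the rest of the walk as a potential equal to $2\alpha$ times its density. This part uses (Z3) to decouple portions of the walk, as is done in \cite{Lawl89,MS93,Mich23}. Cutting a path into pieces whose intersection probabilities obey a law of large numbers is an idea used by Peres and Revelle \cite{PR} for loop-erased random walk. Second, we show that the potential is constant, so that it does not affect the shape of the walk. For $n\ll V^{1-2/d}$ this is a matter of mixing. For $n\asymp V^{1-2/d}$ a stretch of $r^2$ steps has an interaction of order one with the rest, and we deduce flatness of the density from the convexity of the interaction energy. This regime is analogous to the Gross--Pitaevskii limit of the Bose gas \cite{LSY}.

We expect Theorem~\ref{thm:main}(i) to hold for all $n\ll V$, but we do not prove this. For $n\gg V^{1-2/d}$ the density would have to be controlled on the scale $(V/n)^{1/2}\ll r$, everywhere along the walk, and our global energy estimate does not achieve that.

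\section{Scaling limit on the torus}

\subsection{Set-up}

We write $\omega[s,t]$ for a subwalk translated to start at the origin, and $\circ$ for concatenation. Let
\[
a_n=z_c^nc_n^\T,\qquad p_n(x)=A_n\P_n(\omega(n)=x),\qquad g_k=\sum_{n\le k}p_n .
\]
Discarding interactions between subwalks and using (Z1), we find that for time intervals with disjoint interiors,
\begin{equation}\label{e:cut}
\text{the $\P_n$-law of }(\omega[s_i,t_i])_{i\le l}\text{ is at most }C^l\textstyle\bigotimes_{i\le l}\P_{t_i-s_i}.
\end{equation}
We have $g_k\le eG_z$ for $z=z_ce^{-1/k}$. So (Z4) and a comparison with an integral give
\begin{equation}\label{e:g}
g_k(x)\le C\br x^{2-d}e^{-c|x|/\sqrt k},\qquad
\sum_{y\equiv x,\ |y|\ge r/2}g_k(y)\le \frac{Ck}V .
\end{equation}
At most one $y\equiv x$ has $|y|<r/2$. Hence $g_k^\T(x)=\sum_{y\equiv x}g_k(y)$ obeys
\begin{equation}\label{e:gT}
g_k^\T(x)\le C\br x_\T^{2-d}+Ck/V,\qquad \sum_{x\in\T_r^d}g_k^\T(x)^2\le C(1+k^2/V).
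\end{equation}
These bounds hold for $G_{z_ce^{-1/k}}$ as well as for $g_k$.

Write $K^\T=KR$, where $R$ has one factor $q$ for each pair $s<t$ with $\omega(s)\equiv\omega(t)$ and $\omega(s)\ne\omega(t)$. Counting such pairs with $t>u$ by means of \eqref{e:cut} and \eqref{e:g} gives
\begin{equation}\label{e:wrap}
\E_n|R(\omega[0,u])-R(\omega)|\le C(n-u)n/V,\qquad\text{and so}\quad \E_n(1-R)\le Cn^2/V .
\end{equation}

The next lemma collects the mixing properties of the walk on $\Z^d$. For $\beta=1$, the two-sided walk and its law of large numbers are due to Markering \cite{Mark}.

\begin{lemma}[Loss of memory]\label{lem:memory}
There are numbers $\eps_L\to0$ such that the following hold.
\begin{itemize}
\item[(a)] If $|\Phi|\le1$ and $u+L\le n$, then
$|\E_n\Phi|\le C\max_{u\le v\le u+L}\max_{\zeta\in\Wcal_v}|\E_{n-v}\Phi(\zeta\circ\cdot)|+\eps_L$.
\item[(b)] If $n,n'\ge u+L$, the laws of $\omega[0,u]$ under $\P_n$ and $\P_{n'}$ differ by at most $\eps_L$ in total variation.
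\item[(c)] There is a two-sided walk with stationary steps, of law $\P_\infty$, such that for every $l$ and every function $\Phi$ on $\Wcal_l$ we have $\E_n\Phi(\omega[s,s+l])\to\E_\infty\Phi$ as $s,n-s\to\infty$. The average of $\Phi(\omega[s,s+l])$ over $s$ in an interval $S\subset[0,n-l]$ tends to $\E_\infty\Phi$ in $L^2(\P_n)$ as $|S|\to\infty$, uniformly in $n$ and $S$.
\item[(d)] Let $u+k\le n$ and $Y_s=k^{-1/2}(\omega(u+ks)-\omega(u))$ for $0\le s\le1$. If $|\Gamma|\le1$ and $\Gamma$ is $1$-Lipschitz in its second argument, then $\E_n\Gamma(\omega[0,u],Y)-\E_n\E\,\Gamma(\omega[0,u],B)\to0$ as $k\to\infty$, uniformly in $n,u,\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Define weights on $\Wcal_v$ by $\lambda_{u,u}=z_c^uK[0,u]$ and, for $v>u$, by $\lambda_{u,v}=z_c^v\sum_{i<u}K[0,i]J[i,v]$. By (Z3),
\begin{equation}\label{e:renew}
\E_n\Phi=\sum_{v=u}^n\frac{A_{n-v}}{A_n}\sum_{\zeta\in\Wcal_v}\lambda_{u,v}(\zeta)\,\E_{n-v}\Phi(\zeta\circ\cdot).
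\end{equation}
For $v>u$ we have $\sum_\zeta|\lambda_{u,v}(\zeta)|\le C\sum_{l>v-u}\Pi_l$, which is summable in $v-u$. This proves (a). If $\Phi$ depends only on $\omega[0,u]$ and $n-u\to\infty$, then \eqref{e:renew} is uniformly close to $\sum_{v\ge u}\sum_\zeta\lambda_{u,v}(\zeta)\Phi(\zeta)$. This does not depend on $n$, which proves (b).

By (b) and invariance under time reversal, $\E_n\Phi(\omega[s,s+l])$ is Cauchy as $s,n-s\to\infty$. The limits are consistent and stationary, and they define $\P_\infty$. By (a) with $u=s+l$, the covariance of $\Phi(\omega[s,s+l])$ and $\Phi(\omega[s',s'+l])$ tends to $0$ as $s'-s,n-s'\to\infty$. This proves (c).

For $u=0$, (d) follows from (Z2) and (b). The general case follows from (a) with $L=k^{1/4}$, since inserting or deleting $L$ steps changes $Y$ by $O(k^{-1/4})$.
\end{proof}

We next identify $\alpha$ as a rate of collisions. Let $f(l)=(1-q^l)/l\in(0,1]$ for $l\ge1$. For $\zeta,\gamma\in\Wcal_m$, an interval $S\subset[0,m)$ and $(s,u)\in S\times[0,m)$, let
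\begin{equation}\label{e:Isu}
I^S_{su}=\#\{(s',u')\in S\times[0,m):\gamma(s')-\gamma(s)=\zeta(u')-\zeta(u)\}.
\end{equation}
Divide $[0,m)^2$ into cells $\mathsf R$ by a square grid of mesh $m^{1/4}$, and set
\[
\Delta(\zeta,\gamma)=\max_S\sum_{\mathsf R}\Big|\sum_{(s,u)\in\mathsf R,\ s\in S}\big(f(I^S_{su})-2\alpha\big)\Big| .
\]

\begin{lemma}[Collision rate]\label{lem:rate}
We have $\E\mathcal I<\infty$. There are sets $\mathcal G_m\subset\Wcal_m$ such that, as $m\to\infty$, $\P_m(\mathcal G_m)\to1$ and $\max_{\zeta\in\mathcal G_m}\E_m\Delta(\zeta,\cdot)=o(m^2)$.
\end{lemma}

\begin{proof}
Let $\zeta,\gamma$ be independent with law $\P_m$. Let $I^{(L)}_{su}$ count the pairs in \eqref{e:Isu}, for $S=[0,m)$, which satisfy $|s'-s|,|u'-u|\le L$. Since $d>4$, we have $G_{z_c}\in\ell^2$. So \eqref{e:cut} gives $\E I^{(L)}_{su}\le C$ and
\[
\E\big[I^{[0,m)}_{su}-I^{(L)}_{su}\big]\le C\sum_xG_{z_c}(x)\big(G_{z_c}(x)-g_L(x)\big)=:\delta_L,
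\]
where $\delta_L\to0$ as $L\to\infty$. The first bound implies $\E\mathcal I\le C$.

Define $\alpha_L$ as in \eqref{e:alpha} with $|s|,|u|\le L$, so that $\alpha_L\to\alpha$. Away from the boundary, $f(I^{(L)}_{su})$ is a finite sum of products of a function of $\gamma[s-L,s+L]$ and a function of $\zeta[u-L,u+L]$. By Lemma~\ref{lem:memory}(c), its average over a cell tends to $2\alpha_L$ in $L^1$, uniformly in the cell. The cells within distance $L$ of the boundary of $S\times[0,m)$ contribute $O(m^{5/4})$ to $\Delta$. On the others, $I^{(L)}_{su}\le I^S_{su}\le I^{[0,m)}_{su}$. Thus
\[
\limsup_{m\to\infty}m^{-2}\E\Delta\le\delta_L+2|\alpha_L-\alpha|.
\]
Let $L\to\infty$ and apply Markov's inequality.
\end{proof}

\subsection{Reduction of proof}

We cut the walk into pieces of length $m=m_r$, where $m^2=O(V)$ and one of the following holds:
\[
\text{Case I: }\ m=r^2,\qquad\qquad\text{Case II: }\ m\gg r^2 .
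\]
Put $N=V/m^2$. In Case I let $\X=\T^d$ and $[x]=x/r\bmod 1$. In Case II positions will not matter, so we let $\X$ be a single point and let $[x]$ be that point. In both cases $\R^d$ acts on $\X$ by translation, $dx$ is the uniform probability measure on $\X$, and $\varphi_s$ is the density of the image of $B_s$ in $\X$. Thus $\varphi_s=1$ in Case II.

Fix $\Theta<\infty$; constants may depend on it. An \emph{environment} is a walk $\eta$, with any starting point, of length $jm$ with $j\le\Theta N$. It visits at most $\Theta V/m$ sites before time $jm$. Define
\[
I_\eta(\gamma,S)=\#\{(u,s)\in[0,jm)\times S:\eta(u)\equiv\gamma(s)\},\qquad
\sigma^\eta=\frac mV\sum_{u<jm}\delta_{[\eta(u)]},\qquad
W^\eta_\eps=2\alpha\,\varphi_\eps*\sigma^\eta .
\]
The measure $\sigma^\eta$ has mass $j/N$.

The $i$th \emph{piece} of $\eta$ consists of the times in $[(i-1)m,im)$. Its \emph{energy} is the sum of $\br{\eta(u)-\eta(u')}_\T^{1-d}$ over $u$ in the piece and over those $u'<u$ which either lie in an earlier piece or satisfy $|\eta(u)-\eta(u')|\ge r/2$. The piece is \emph{$\Lambda$-good} if $\eta[(i-1)m,im]\in\mathcal G_m$ and its energy is at most $\Lambda r$. Otherwise it is \emph{bad}. The environment is \emph{$(\Lambda,\delta)$-regular} if it has at most $\delta N$ bad pieces. Initial portions of a regular environment are regular.

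\begin{lemma}[Regularity is typical]\label{lem:reg}
(a) For fixed $j$, $\lim_{\Lambda\to\infty}\limsup_r\P_{jm}(\text{some piece is bad})=0$.

(b) Suppose $N\to\infty$. For all $\delta,M>0$ there is a $\Lambda$ such that, for large $r$ and all $j\le\Theta N$, the $\P_{jm}$-probability of not being $(\Lambda,\delta)$-regular is at most $e^{-MN}$.
\end{lemma}

\begin{proof}
Fix $l$, and append a walk $\gamma$ of law $\P_{lm}$ to an arbitrary environment $\eta$. By \eqref{e:cut}, all pieces of $\gamma$ lie in $\mathcal G_m$ with probability $1-o(1)$. Note that $\sum_{x\in\T_r^d}\br x_\T^{1-d}\le Cr$. By \eqref{e:cut}--\eqref{e:gT}, the expected energy from pairs of times of $\gamma$ is therefore at most
\[
Cl\,r\max_x\,(g_{lm}^\T*g_m^\T)(x)+Clm\,\frac mV\,r\le C_l\,r ,
\]
where the first term bounds the pairs in different pieces. Markov's inequality gives (a).

By (Z2), the event that $|\gamma(s)|>\iota\sqrt m$ for all $s\ge m$ has limiting probability close to $1$ when $\iota$ is small. On this event, the expected number of visits to any given torus site from time $m$ onwards is at most $C_{\iota,l}\,m/V$, by \eqref{e:g} and since $m\ge r^2$. So the expected energy between $\eta$ and the last $l-1$ pieces, on this event, is at most $C_{\iota,l}\,r$. Say that $\gamma$ \emph{fails} if one of its last $l-1$ pieces is bad in $\eta\circ\gamma$. We have shown that for every $\eps'>0$ there is a $\Lambda$ such that, for large $r$ and all $\eta$, the failure probability is at most $\eps'$.

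For (b), take $l=\lceil4\Theta/\delta\rceil$ and divide the walk into groups of $l$ pieces. The first pieces of the groups and the leftover pieces number at most $\delta N/2$. So at least $\delta N/(2l)$ groups fail in an irregular walk. By \eqref{e:cut} and a union bound over the set of failing groups, this has probability at most $(2C)^{\Theta N}(\eps')^{\delta N/(2l)}$. Now take $\eps'$ small.
\end{proof}

The theorems will be deduced from the following proposition, which is proved in Section~\ref{sec:key}. Let $2m\le t\le Tm$. For $\gamma\in\Wcal_t$ put
\[
\tau=t/m-1,\qquad x_\gamma=[\gamma(m)],\qquad Y_s=m^{-1/2}\big(\gamma(m+ms)-\gamma(m)\big).
\]
We stop $Y$ and $B$ at time $\tau$ and regard them as elements of $\mathcal C=C([0,T],\R^d)$.

\begin{prop}[The environment acts as a potential]\label{prop:key}
Fix $T\ge2$, $\Lambda,M<\infty$ and $\delta,\eps\in(0,1)$. Let $\eta$ be $(\Lambda,\delta)$-regular. Let $F$ be a function of $\gamma[0,m]$, and let $\Gamma$ be an $M$-Lipschitz function on $\X\times\mathcal C$, with $|F|,|\Gamma|\le1$. Set
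\[
\Psi(x)=\E\Big[\Gamma(x,B)\exp\Big(-\int_0^\tau W_\eps^\eta(x+B_s)\,ds\Big)\Big].
\]
Then, uniformly in $\eta,t,F,\Gamma$,
\[
\Big|\E_t\big[F\,\Gamma(x_\gamma,Y)\,q^{I_\eta(\gamma,(m,t])}\big]-\E_t\big[F\,\Psi(x_\gamma)\big]\Big|\le C_T\,\delta+C_{T,\Lambda}\,\eps^{1/4}+o(1),
\]
where the constants $C_T$ and $C_{T,\Lambda}$ do not depend on $M$.
\end{prop}

To apply it, write a walk of length $jm+t$ as $\eta\circ\gamma$, with $\eta$ translated so as to end at the origin. Then
\[
K^\T(\eta\circ\gamma)=K^\T(\eta)K^\T(\gamma)\,F_\eta\,q^{I_\eta(\gamma,(m,t])},\qquad F_\eta=q^{I_\eta(\gamma,(0,m])}.
\]
By \eqref{e:wrap} and (Z1) it follows that, for $|\Phi|\le1$,
\begin{equation}\label{e:step}
\frac{a_{jm+t}}{a_{jm}}\,\E^\T_{jm+t}\Phi
=A\,\E^\T_{jm}\E_t\big[F_\eta\,q^{I_\eta(\gamma,(m,t])}\,\Phi(\eta\circ\gamma)\big]+O(T^2/N)+o(1).
\end{equation}
The implied constant depends only on $d$ and $\beta$.

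\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:count}}

It suffices to prove the theorems along a subsequence of any given sequence. So we may assume that ratios such as $n^2/V$ converge in $[0,\infty]$. Since $\P_n^\T$ is invariant under time reversal, we may study the last $k$ steps instead of the first $k$.

If $n\ll V^{1/2}$, then \eqref{e:wrap} shows that $c_n^\T/c_n\to1$ and that the total variation distance between $\P_n^\T$ and $\P_n$ tends to zero. Both theorems then follow from (Z1) and Lemma~\ref{lem:memory}(d).

\subsubsection{The critical regime}

Suppose that $n^2/V\to w\in(0,\infty)$. Fix an integer $l\ge4$ and take $m=\lfloor n/l\rfloor$. This is Case II, and $1/N\to w/l^2$. Fix $\xi_1,\dots,\xi_l\in\R^d$ with $\xi_1=\xi_2=\xi_l=0$, and put
\[
\psi_j=e^{i\xi_j\cdot(\omega(jm)-\omega((j-1)m))/\sqrt m},\qquad
\bar\psi_j=\E e^{i\xi_j\cdot B_1},\qquad
u_j=a_{jm}\E_{jm}^\T[\psi_1\cdots\psi_j].
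\]
We use \eqref{e:step} and Proposition~\ref{prop:key} with $F=F_\eta\psi_{j+1}$, once for $t=2m$ and once for $t=3m$. The potential is the constant $2\alpha j/N$ for every $\eps$. Irregular environments are negligible by Lemma~\ref{lem:reg}(a), because $a_{jm}\P^\T_{jm}\le C\P_{jm}$. Also $\E_{3m}F=\E_{2m}F+o(1)$ by Lemma~\ref{lem:memory}(b). Comparison of the two results gives
\[
u_{j+3}=e^{-2\alpha j/N}\,\bar\psi_{j+3}\,u_{j+2}+O(1/N)+o(1)\qquad(0\le j\le l-3).
\]
By \eqref{e:wrap}, $u_2=A+O(1/N)+o(1)$. By \eqref{e:wrap} with $u=(l-1)m$ and Lemma~\ref{lem:memory}(b), passing from length $lm$ to length $n$ costs $O(w/l)+o(1)$. Therefore
\[
a_n\E_n^\T[\psi_1\cdots\psi_l]=Ae^{-\alpha w}\,\bar\psi_1\cdots\bar\psi_l+O(w/l)+o(1),
\]
with an implied constant independent of $l$ and of the $\xi_j$.

Taking all $\xi_j=0$ and letting $l\to\infty$ proves Theorem~\ref{thm:count}. In particular $\P_n^\T\le C_w\P_n$, so $n^{-1/2}\omega(n\,\cdot)$ is tight. Letting $l\to\infty$ along the multiples of a common denominator shows that its increments between rational times in $(0,1)$ converge jointly to those of $B$. This proves Theorem~\ref{thm:main} for $k\asymp n$. If $k\ll n$, then \eqref{e:wrap} allows us to replace $R(\omega)$ by $R(\omega[0,n-k])$, and Lemma~\ref{lem:memory}(d) applies.

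\subsubsection{The dense regime}

Suppose that $V^{1/2}\ll n=O(r^{d-2})$. Take $m=r^2$ if $n\asymp r^{d-2}$, and $m=\lfloor V/n\rfloor$ if $n\ll r^{d-2}$. In both cases $m\asymp V/n$ and $N\asymp n^2/V\to\infty$. Let $j_n=\lfloor n/m\rfloor$, choose $\Theta$ with $j_n\le\Theta N$, and put $\kappa=\frac12e^{-2\alpha\Theta}$.

The proof is a bootstrap. Let $j_*$ be the largest $j\le j_n$ such that
\[
a_{im}\ge\kappa\,a_{(i-1)m}\qquad\text{for all }1\le i\le j.
\]
For fixed $i\ge1$ we have $a_{im}\to A$ by \eqref{e:wrap}, so $j_*\to\infty$. We will show that $j_*=j_n$. All estimates below are uniform in $j\le j_*$.

Since $a_{jm}\ge\kappa^{\Theta N}$, we have $\P^\T_{jm}\le C\kappa^{-\Theta N}\P_{jm}$. By Lemma~\ref{lem:reg}(b), for each $\delta$ there is a $\Lambda$ such that
\begin{equation}\label{e:regT}
\P^\T_{jm}\big((\Lambda,\delta)\text{-regular}\big)\to1 .
\end{equation}
Hence \eqref{e:step} and Proposition~\ref{prop:key} give, for fixed $T$,
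\begin{equation}\label{e:step2}
\frac{a_{jm+t}}{a_{jm}}\,\E^\T_{jm+t}\Gamma=A\,\E^\T_{jm}\E_t[F_\eta\Psi(x_\gamma)]+\mathrm{err},
\qquad\lim_{\eps\to0}\limsup_r|\mathrm{err}|=0 .
\end{equation}
Let $\kappa_j=A\,\E^\T_{jm}\E_{2m}F_\eta$. By Lemma~\ref{lem:memory}(b), replacing $\E_{2m}$ by $\E_t$ changes $\kappa_j$ by $o(1)$. By \eqref{e:step},
\begin{equation}\label{e:kappa}
\kappa_j\ge a_{(j+2)m}/a_{jm}-o(1)\ge\kappa^2/2\qquad(j\le j_*-2).
\end{equation}

\begin{lemma}[The potential is flat]\label{lem:flat}
For each $\eps>0$, $\|W_\eps^\omega-2\alpha j/N\|_\infty\to0$ in $\P^\T_{jm}$-probability, uniformly in $j\le j_*$.
\end{lemma}

\begin{proof}
There is nothing to prove in Case II, so consider Case I. Let $T$ be a large integer.

\emph{Step 1: a lower bound on $a_{jm}$.} Take $\Gamma=1$ and $t=Tm$ in \eqref{e:step2}. For $s\ge1$ we have $\varphi_s\le1+Ce^{-cs}$. So Jensen's inequality gives
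\[
\Psi(x)\ge\exp\big(-2\alpha Tj/N-C-\rho(x)\big),\qquad \rho=\int_0^1\varphi_s*W^\eta_\eps\,ds .
\]
The functions $\rho$ are nonnegative with $\int\rho\le2\alpha\Theta$. For fixed $\eps$ they form a bounded equicontinuous family. The law of $x_\gamma$ converges to $\varphi_1(x)dx$, so $\E_t\rho(x_\gamma)\le C$ for large $r$.

By Markov's inequality there is an $M$, independent of $T$ and $\eps$, with $A\P_t(\rho(x_\gamma)>M)\le\kappa^2/4$. By \eqref{e:kappa}, the main term in \eqref{e:step2} is then at least $2ce^{-2\alpha Tj/N}$, where $c>0$ is independent of $T$ and $\eps$. Taking $\eps$ small, we get for large $r$
\[
a_{(j+T)m}\ge c\,e^{-2\alpha Tj/N}a_{jm}\qquad(j\le j_*-2).
\]
Iteration, starting from the residue of $j$ modulo $T$, gives
\begin{equation}\label{e:lower}
a_{jm}\ge\exp\big(-\alpha j^2/N-CN/T\big)\qquad(j\le j_*).
\end{equation}

\emph{Step 2: an exponential moment bound.} Cut $\omega\in\Wcal_{jm}$ into $l=\lfloor j/T\rfloor$ walks $\gamma_1,\dots,\gamma_l$ of length $Tm$ and a remainder. Let $\eta_i$ be the part of $\omega$ before $\gamma_i$. Let $I_i$ and $H_i$ be the values, for the pair $(\eta_i,\gamma_i)$, of
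\[
I=I_\eta(\gamma,(m,Tm])\qquad\text{and}\qquad H=\int_0^{T-1}W_\eps^\eta(x_\gamma+Y_s)\,ds .
\]
Apply Proposition~\ref{prop:key} with $F=1$ and $\Gamma=e^{H\wedge T^2-T^2}$, for which $\Psi\le e^{-T^2}$. Choose $\delta$ small, then $\Lambda$ as in \eqref{e:regT}, and then $\eps$ small. For large $r$ and every regular $\eta$ we obtain $\E_{Tm}[q^Ie^{H\wedge T^2}]\le2$.

The weight $K^\T(\omega)$ is at most $\prod_iK(\gamma_i)q^{I_i}$ times the weight of the remainder. Summing over the remainder, and then over $\gamma_l,\dots,\gamma_1$ in this order, gives
\begin{equation}\label{e:upper}
a_{jm}\,\E^\T_{jm}\Big[\exp\Big(\sum_{i\le l}H_i\wedge T^2\Big);\ \omega\text{ regular}\Big]\le C^{l+1}\le e^{CN/T}.
\end{equation}

\emph{Step 3: convexity.} Fix $\xi\in\Z^d\setminus\{0\}$. We may assume that $\eps$ is so small that the Fourier coefficient $\hat\varphi_\eps(\xi)$ is at least $\frac12$. We claim that for large $r$ and every $\omega$,
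\begin{equation}\label{e:convex}
\sum_{i\le l}H_i\wedge T^2\ge\alpha N\big((j/N)^2+|\hat\sigma^\omega(\xi)|^2-CT^{-1/2}\big).
\end{equation}
If at least $NT^{-3/2}$ indices have $H_i>T^2$, then the left-hand side is at least $NT^{1/2}$. In that case \eqref{e:convex} holds for large $T$.

Otherwise, let $\nu_i$ be the part of $\sigma^\omega$ coming from the last $T-1$ pieces of $\gamma_i$, and let $\nu$ be the sum of those $\nu_i$ for which $H_i\le T^2$. Then $\sigma^\omega-\nu$ is a positive measure of mass at most $CT^{-1/2}$. Since $\sigma^{\eta_i}\ge\sum_{i'<i}\nu_{i'}$,
\[
H_i\ge2\alpha N\sum_{i'<i}\iint\varphi_\eps(x-y)\,\nu_i(dx)\,\nu_{i'}(dy)-o(1).
\]
Each $\nu_i$ has mass at most $T/N$, so the missing diagonal terms $i'=i$ add up to $o(N)$. All Fourier coefficients of $\varphi_\eps$ are positive. Keeping those at $0$ and $\pm\xi$, we find
\[
\sum_{i:\,H_i\le T^2}H_i\ge\alpha N\iint\varphi_\eps(x-y)\,\nu(dx)\,\nu(dy)-o(N)\ge\alpha N\big(\hat\nu(0)^2+|\hat\nu(\xi)|^2\big)-o(N).
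\]
This proves \eqref{e:convex}.

Together, \eqref{e:lower}--\eqref{e:convex} give
\[
\E^\T_{jm}\big[e^{\alpha N|\hat\sigma^\omega(\xi)|^2};\ \omega\text{ regular}\big]\le e^{CNT^{-1/2}},
\]
with $C$ independent of $T$. Since $T$ is arbitrary and $N\to\infty$, it follows with \eqref{e:regT} that $\hat\sigma^\omega(\xi)\to0$ in probability for every $\xi\ne0$. The lemma follows, because $\hat\varphi_\eps$ is summable for each $\eps>0$.
\end{proof}

Now let $\Gamma$ be a bounded Lipschitz function of the path $Y$ only. By Lemma~\ref{lem:flat}, \eqref{e:step2} becomes
\begin{equation}\label{e:step3}
\frac{a_{jm+t}}{a_{jm}}\,\E^\T_{jm+t}\Gamma(Y)=\kappa_j\,e^{-2\alpha\tau j/N}\,\E\,\Gamma(B)+o(1).
\end{equation}
Take $\Gamma=1$ and divide by the case $t=2m$, which is permitted by \eqref{e:kappa}. This gives
\begin{equation}\label{e:ratio}
\frac{a_{jm+t}}{a_{(j+2)m}}=e^{-2\alpha(\tau-1)j/N}+o(1)\qquad(j\le j_*-2).
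\end{equation}
For $j=j_*-2$ and $t=3m$, we get $a_{(j_*+1)m}/a_{j_*m}\ge2\kappa-o(1)$. Therefore $j_*=j_n$ for large $r$.

Multiplying the ratios \eqref{e:ratio} yields $\log a_n=-\alpha j_n^2/N+o(N)$, which is Theorem~\ref{thm:count}.

For Theorem~\ref{thm:main}, note that $k=O(m)$. Choose an integer $T\ge3$ with $k\le(T-2)m$, and set $j=j_n-T+1$ and $t=n-jm$. By \eqref{e:kappa} and \eqref{e:step3}, $a_n/a_{jm}$ is bounded away from zero and $\E_n^\T\Gamma(Y)-\E\,\Gamma(B)\to0$. This settles the case $k\asymp m$. If $k\ll m$, then Lemma~\ref{lem:hit} below allows us to replace $(m,t]$ by $(m,t-k]$ in \eqref{e:step}, at a cost $o(1)$. The weight then does not depend on the last $k$ steps, and Lemma~\ref{lem:memory}(d) applies. \qed

\subsubsection{Proof of Corollary \ref{cor:window}}

Choose $u_0$ with $Ae^{-\alpha u_0^2}<e^{-(|s|+1)u_0}$. Theorem~\ref{thm:count} at length $\lfloor u_0V^{1/2}\rfloor$ and the submultiplicativity of $c_n^\T$ give $a_n\le C_se^{-(|s|+1)n/\sqrt V}$, for all $n$ and large $r$. The statements about $\chi^\T$ and $L$ now follow from Theorem~\ref{thm:count} by dominated convergence.

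Let $k=\lceil V^{1/2}\rceil$. Walks of length at most $2k$ contribute at most $C_sg_{2k}^\T(x)$ to $G_z^\T(x)$. Cut each longer walk after $i$ and after $i+i'$ steps, and average over $1\le i,i'\le k$. These walks contribute at most
\[
C_sk^{-2}(g_k^\T*g_k^\T*G_z^\T)(x)\le C_sk^{-2}\chi^\T(z)\sum_yg_k^\T(y)^2\le C_sV^{-1/2}.
\]
With \eqref{e:gT}, this proves the upper bound on $G_z^\T$.

By \cite[Theorem~1.2 and the discussion after it]{Slad} and \cite[Corollary~1.5]{Liu}, the lower bound holds at $z=z_c-C'V^{-1/2}$ for every sufficiently large fixed $C'$. It extends to larger $z$ by monotonicity. \qed

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}

We begin with a hitting estimate which requires no regularity.

\begin{lemma}[Short time intervals are negligible]\label{lem:hit}
Fix $a,b,T>0$ with $b\le a/2$. Uniformly in $am\le u\le t\le Tm$ and in $E\subset\T_r^d$ with $|E|\le\Theta V/m$,
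\[
\P_t\big(\gamma(s)\bmod r\in E\text{ for some }u\le s\le(u+bm)\wedge t\big)\le C_a\,b\,|E|\,m/V+o(1).
\]
\end{lemma}

\begin{proof}
Let $u'=u-bm$. By Lemma~\ref{lem:memory}(d), the probability that $|\gamma(s)-\gamma(u')|\le\iota\sqrt m$ for one of the relevant times $s$ tends to zero as $r\to\infty$ and then $\iota\to0$. Off this event, \eqref{e:cut} and \eqref{e:g} bound the expected number of visits to a torus site $x$ by
\[
Cm^{1-d/2}\,\E_{u'}\sum_{y\equiv x}h\Big(\frac{y-\gamma(u')}{\sqrt m}\Big),\qquad h(y)=(\iota\vee|y|)^{2-d}e^{-c|y|/\sqrt b}.
\]
We have $\int h\le Cb$, uniformly in $\iota$. In Case II the sum is a Riemann sum of mesh $r/\sqrt m\to0$. In Case I it is a fixed continuous function of $[x-\gamma(u')]$, and we use (Z2) and $u'\ge am/2$. In both cases the expression is at most $(C_ab+o(1))m/V$, uniformly in $x$. Sum over $x\in E$ and let $\iota\to0$.
\end{proof}

Consider any sequence of data $\eta,t,F,\Gamma$ as in Proposition~\ref{prop:key}. It suffices to prove the bound along a subsequence. Constants may now depend on $T$.

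Let $I'(\gamma,S)$ and $\sigma'$ be defined like $I_\eta(\gamma,S)$ and $\sigma^\eta$, using only the good pieces. The bad pieces occupy at most $\delta V/m$ sites. By Lemma~\ref{lem:hit}, replacing $I_\eta$ by $I'$ therefore costs $C\delta+o(1)$. After passing to a subsequence, we may assume that:
\begin{itemize}
\item $\sigma'\to\sigma$ and $\sigma^\eta\to\bar\sigma$ weakly, where $\bar\sigma-\sigma$ is positive and has mass at most $\delta$;
\item $\tau$ converges, and $\Gamma$ converges uniformly on compact sets (we keep the same letters for the limits);
\item $\E_t[F;\,x_\gamma\in dx]$ converges weakly to a measure $\phi(x)dx$, where $|\phi|\le\varphi_1\le C$.
\end{itemize}

\subsubsection{The limiting potential}

Under $dx\otimes\P$, consider $H^\eps_u(x)=2\alpha\int_0^u(\varphi_\eps*\sigma)(x+B_s)\,ds$. We claim that it has an $L^2$ limit $H_u$ as $\eps\to0$, and that
\begin{equation}\label{e:H}
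\|H_u-H_u^\eps\|_2\le C_\Lambda\eps^{1/4}\quad(u\le T),\qquad\qquad \|H_b\|_2^2\le C_\Lambda b^{3/2}\quad(b\le1).
\end{equation}
In Case II, $H_u=2\alpha\sigma(\X)u$ and this is clear.

In Case I, pairs of times in the same piece carry mass $O(1/N)=o(1)$ in $\sigma'\otimes\sigma'$. So the energy bound and lower semicontinuity give
\[
\iint|x-y|^{1-d}\,\sigma(dx)\,\sigma(dy)\le\liminf_r\ \frac{m^2}{V^2}\,r^{d-1}\cdot2\Theta N\Lambda r=2\Theta\Lambda .
\]
For $b\le1$ we have $\int_0^b\varphi_s(x)\,ds\le C\sqrt b\,|x|^{1-d}$. In Fourier variables this yields
\[
\sum_{\xi\in\Z^d}|\hat\sigma(\xi)|^2\,(b\wedge|\xi|^{-2})\le C_\Lambda\sqrt b .
\]
By stationarity, every smooth $h$ satisfies
\[
\Big\|\int_0^uh(x+B_s)\,ds\Big\|_2^2\le Cu\sum_\xi|\hat h(\xi)|^2(u\wedge|\xi|^{-2}).
\]
Since $(1-\hat\varphi_\eps(\xi))^2|\xi|^{-2}\le C(\eps\wedge|\xi|^{-2})$, the claim follows. The limit $H$ is nonnegative and additive in time, and $\|H_u\|_1\le Cu$.

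\subsubsection{A single block}

Fix a small $b>0$ and let $S=(b^2m,bm]$. For $x\in\T_r^d$ and a bounded function $h$ on $\R^d$, put
\[
Q_rh(x)=\E_m\big[q^{I'(x+\gamma,S)}\,h(\gamma(bm)/\sqrt m)\big].
\]
The next lemma takes the place of a local limit theorem.

\begin{lemma}[Compactness]\label{lem:compact}
Along a subsequence, there is a kernel $Q(x,dy)$ from $\X$ to $\R^d$, weakly continuous in $x$ and dominated by the law of $B_b$, such that $\max_x|Q_rh(x)-Qh([x])|\to0$. The convergence is uniform over bounded equicontinuous families of functions $h$.
\end{lemma}

\begin{proof}
Let $h$ be bounded and Lipschitz, and let $U=Q_rh$. Let $0<\varrho<b^2/8$. We write $\approx$ for equality up to an error which tends to zero, uniformly in $x$, as $r\to\infty$ and then $\varrho\to0$.

Apply \eqref{e:renew} to $U(x)$ at a time $u\le\varrho m$. The terms with $v>2\varrho m$ contribute $o(1)$. In the other terms, the walk following $\zeta$ starts from $x+\zeta(v)$ and is tested during the times $S-v$. We make three replacements in these terms.
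\begin{itemize}
\item We replace $A_{m-v}/A_m$ by $1$ and $\E_{m-v}$ by $\E_m$, using (Z1) and Lemma~\ref{lem:memory}(b).
\item We replace $S-v$ by $S$. By Lemma~\ref{lem:hit}, this costs $C_b\varrho+o(1)$.
\item We replace $\zeta(v)+\gamma(bm-v)$ by $\gamma(bm)$ in the argument of $h$. This is justified by (Z2) and \eqref{e:cut}, since the factors $J[i,v]$ with $v-i>m^{1/4}$ have total weight $o(1)$.
\end{itemize}
Let $\pi_l(y)=z_c^l\sum_{\omega\in\Wcal_l:\,\omega(l)=y}J[0,l]$. Set $\varsigma_0=\delta_0$ and $\varsigma_i=\sum_{l>i}\pi_l$ for $i\ge1$. By (Z3), $\sum_{i,y}|\varsigma_i(y)|\le C$. The outcome of the replacements is
\[
U\approx\sum_{i=0}^up_{u-i}*\varsigma_i*U,\qquad\text{uniformly in }u\le\varrho m .
\]
Average this over $u\ge0$ with the weights $(1-\theta)\theta^u$, where $\theta=e^{-1/(\varrho^2m)}$. Both sides are bounded for all $u$, and the values $u>\varrho m$ have total weight at most $e^{-1/\varrho}$. We obtain $U\approx\bar p*\varsigma*U$, where
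\[
\bar p=(1-\theta)G_{\theta z_c},\qquad \varsigma=\sum_i\theta^i\varsigma_i .
\]
Both kernels are bounded in $\ell^1$, uniformly in $\varrho$. One iteration gives
\begin{equation}\label{e:smooth}
U\approx\bar p*\bar p*U',\qquad\|U'\|_\infty\le C .
\end{equation}

We now take norms with respect to the uniform probability measure on $\T_r^d$. By \eqref{e:gT}, the periodisation of $V\bar p$ is at most $C_\varrho(1+(r/\br x_\T)^{d-2})$, which is bounded in $L^{d/(d-1)}$. So convolution with $\bar p$ maps $L^d$ to $L^\infty$ with norm at most $C_\varrho$.

Let $\mathcal F_M$ be the Fej\'er operator, which multiplies $e^{2\pi i\xi\cdot x/r}$ by $\prod_{l\le d}(1-|\xi_l|/M)_+$ for $\xi\in\Z^d\cap[-r/2,r/2)^d$. For $r>2M$ it is a contraction on $L^\infty$. By the infrared bound, the multiplier of $\bar p$ is at most $C_\varrho r^2/(m|\xi|^2)$ in modulus. Hence $(1-\mathcal F_M)(\bar p*U')$ is bounded and has $L^2$ norm at most $C_\varrho r^2/(mM)$. By interpolation,
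\[
\big\|(1-\mathcal F_M)(\bar p*\bar p*U')\big\|_\infty\le C_\varrho\Big(\frac{r^2}{mM}\Big)^{2/d}.
\]
We combine this with \eqref{e:smooth}. In Case II, the choice $M=1$ shows that $U$ is uniformly within $o(1)$ of its mean. In Case I, we find that $\limsup_r\|U-\mathcal F_MU\|_\infty\to0$ as $M\to\infty$. In both cases, along a subsequence on which the Fourier coefficients converge, $U$ converges uniformly to a continuous function on $\X$.

Apply a diagonal argument to a countable dense family of compactly supported Lipschitz functions $h$. The measures $Q_r(x,\cdot)$ are all dominated by the law of $\gamma(bm)/\sqrt m$, which converges to the law of $B_b$. This yields the kernel $Q$, its domination, and the stated uniformity.
\end{proof}

\begin{lemma}[Identification]\label{lem:ident}
Let $Q^*(x,dy)=\E[e^{-H_b(x)};\,B_b\in dy]$. The measures $dx\,Q(x,dy)$ and $dx\,Q^*(x,dy)$ differ by at most $C_\Lambda b^{3/2}$ in total variation.
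\end{lemma}

\begin{proof}
Let $\Xi$ be a Lipschitz function on $\X\times\R^d$ with $|\Xi|\le1$, and write $y_\gamma=\gamma(bm)/\sqrt m$. By Lemma~\ref{lem:compact},
\[
\mathcal D_r:=\frac1V\sum_{x\in\T_r^d}\E_m\big[(1-q^{I'(x+\gamma,S)})\,\Xi([x],y_\gamma)\big]
\to\int dx\Big(\E\,\Xi(x,B_b)-\int Q(x,dy)\,\Xi(x,y)\Big).
\]
Since $1-q^l=lf(l)$, we may instead sum over the collisions:
\[
\mathcal D_r=\frac1V\,\E_m\sum_{s\in S}\sum_uf(I'_{su})\,\Xi([\eta(u)-\gamma(s)],y_\gamma).
\]
Here $u$ runs over the good pieces, and $I'_{su}$ is the number of pairs $(s',u')$, with $s'\in S$ and $u'$ in a good piece, such that $\gamma(s')-\gamma(s)\equiv\eta(u')-\eta(u)$.

Let $I^S_{su}\le I'_{su}$ be the count \eqref{e:Isu} for $\gamma$ and the piece containing $u$. By \eqref{e:cut}, each $u'$ contributes at most $C\sum_yg_{bm}(y)$ to $\E_m[I'_{su}-I^S_{su}]$. The sum is over $y\equiv\eta(u')-\eta(u)$, with $y=\eta(u')-\eta(u)$ omitted when $u$ and $u'$ lie in the same piece.

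The terms with $|y|\ge r/2$ add up to at most $Cbm/V$. A term with $|y|<r/2$ occurs only if the pair $\{u,u'\}$ is counted in the energy of a good piece. By \eqref{e:g}, that term is at most $C\sqrt{bm}\,\br{\eta(u')-\eta(u)}_\T^{1-d}$. Since $r\le\sqrt m$, it follows that
\[
\frac1V\sum_{s,u}\E_m[I'_{su}-I^S_{su}]
\le\frac{Cbm}V\Big(\sqrt{bm}\,\Theta N\Lambda r+\Big(\frac{\Theta V}m\Big)^2\frac{bm}V\Big)\le C_\Lambda b^{3/2}.
\]
So we may replace $f(I'_{su})$ by $f(I^S_{su})$ at this cost.

The factor $\Xi$ varies by $o(1)$ on each cell of side $m^{1/4}$. By Lemma~\ref{lem:rate}, we may then replace $f(I^S_{su})$ by $2\alpha$ at a cost $V^{-1}\Theta N\,o(m^2)=o(1)$. The resulting expression converges to
\[
2\alpha\int_{b^2}^bds\int\sigma(dx')\,\E\,\Xi(x'-B_s,B_b)=\int dx\ \E\big[(H_b(x)-H_{b^2}(x))\,\Xi(x,B_b)\big].
\]
With $\varphi_\eps*\sigma$ and $H^\eps$ in place of $\sigma$ and $H$, this equality is a change of variables, and it persists as $\eps\to0$. Finally, by \eqref{e:H},
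\[
\|H_b-H_{b^2}-(1-e^{-H_b})\|_1\le Cb^2+\|H_b\|_2^2\le C_\Lambda b^{3/2}.
\]
None of the limiting errors depends on the Lipschitz constant of $\Xi$, so the lemma follows.
\end{proof}

\subsubsection{Conclusion of the proof}

By a diagonal argument, we may assume that Lemma~\ref{lem:compact} holds along a single subsequence for a sequence of values $b\to0$. Fix such a $b$. Let $l=\lfloor\tau/b\rfloor-1$, and put
\[
u_i=m+ibm,\qquad S_i=(u_i+b^2m,\,u_{i+1}],\qquad y_i=\big(\gamma(u_{i+1})-\gamma(u_i)\big)/\sqrt m .
\]
By Lemma~\ref{lem:hit}, replacing $q^{I'(\gamma,(m,t])}$ by $\prod_{i<l}q^{I'(\gamma,S_i)}$ costs $Cb+o(1)$. We also replace $Y$ by the polygonal path with increments $y_0,\dots,y_{l-1}$. By tightness, the cost of this tends to zero as $r\to\infty$ and then $b\to0$.

Let $F'$ be a bounded function of $\gamma[0,u_i]$. Let $h$ belong to a bounded, uniformly equicontinuous family, and allow it to depend on $\gamma[0,u_i]$. Then
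\begin{equation}\label{e:peel}
\E_t\Big[F'\,\big(q^{I'(\gamma,S_i)}h(y_i)-Qh([\gamma(u_i)])\big)\Big]\to0\qquad(i<l).
\end{equation}
To see this, apply Lemma~\ref{lem:memory}(a) at time $u_i$ with $L$ fixed. For $u_i\le v\le u_i+L$ and $\zeta\in\Wcal_v$, the expectation of $q^{I'}h$ over the continuation of $\zeta$ is $Q_rh(\zeta(v))+o(1)$, by Lemmas~\ref{lem:memory}(b) and \ref{lem:hit}. By Lemma~\ref{lem:compact} this equals $Qh([\zeta(u_i)])+o(1)$, uniformly in $\zeta$. Letting $L\to\infty$ proves \eqref{e:peel}.

We apply \eqref{e:peel} for $i=l-1,\dots,0$ in turn. The test function remains bounded and uniformly continuous at each stage, because $Q$ is weakly continuous on the compact space $\X$. The expectation therefore converges to
\[
\int\phi(x)\,dx\int Q(x,dy_0)\,Q(x+y_0,dy_1)\cdots Q(x+y_0+\dots+y_{l-2},dy_{l-1})\ \Gamma ,
\]
where $\Gamma$ is evaluated at $x$ and the polygonal path.

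Now replace $Q$ by $Q^*$, one factor at a time. Both kernels are dominated by the law of $B_b$, and $|\phi|\le C$. So the starting point of each factor has bounded density, and by Lemma~\ref{lem:ident} the total cost is at most $C_\Lambda lb^{3/2}\le C_\Lambda\sqrt b$. By the Markov property, the product of the kernels $Q^*$ is Brownian motion weighted by $e^{-H_{lb}}$. Letting $b\to0$, we obtain
\[
\lim_r\E_t\big[F\,\Gamma(x_\gamma,Y)\,q^{I'(\gamma,(m,t])}\big]=\int\phi(x)\,\E\big[\Gamma(x,B)\,e^{-H_\tau(x)}\big]\,dx .
\]
On the right-hand side, replacing $H_\tau$ by $H_\tau^\eps$ costs $C_\Lambda\eps^{1/4}$, by \eqref{e:H}. Replacing $\sigma$ by $\bar\sigma$ in $H^\eps_\tau$ then costs $C\delta$. The result is $\lim_r\E_t[F\Psi(x_\gamma)]$, because $W_\eps^\eta\to2\alpha\varphi_\eps*\bar\sigma$ uniformly. This proves Proposition~\ref{prop:key}. \qed

\end{document}
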